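\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title[Embeddings into indecomposable Banach spaces]
{On embeddings into indecomposable Banach spaces:\\ a short proof of a theorem of Koszmider and Silber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P. Koszmider and Z. Silber that every Banach space
of density at most the continuum without $\ell_\infty$ as a quotient embeds isometrically into
an indecomposable space $C(K)$ of density at most the continuum. We obtain $K$ by gluing continuum many
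pairs of points in a fixed compact space. Keeping track of pairs of points, in place of nonseparated pairs
of sets, reduces the construction to a recursion with one kind of step. Almost $P$-spaces,
the strengthening of Haydon's lemma and the geometric analysis of connectedness in the original
proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

An infinite dimensional Banach space is indecomposable if every bounded projection on it has finite
dimensional range or kernel. The first examples are due to Gowers and Maurey \cite{gm}, and the first
ones of the form $C(K)$ to Koszmider \cite{few}. Indecomposability restricts the subspaces of a space
surprisingly little. Argyros and Raikoftsalis \cite{ar} found an indecomposable superspace for each separable
reflexive space, and Argyros and Haydon \cite[p.~1502]{ah} asked whether containing $\ell_\infty$ is the only
obstacle to having such a superspace. The purpose of this paper is to give a simpler proof of the
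following result in this direction, where $\cc$ denotes the continuum.

\begin{theorem}[Koszmider and Silber {\cite[Theorem 2]{ks}}]\label{main}
Let $\XX$ be a Banach space of density at most $\cc$ with no quotient isomorphic to $\ell_\infty$.
Then $\XX$ embeds isometrically into an indecomposable Banach space $C(K)$ of density at most $\cc$,
where $K$ is a compact Hausdorff space.
\end{theorem}

\begin{proof}
Take $K$ from Proposition \ref{construction}. It maps continuously onto the dual ball $B_{\XX^*}$, so there
are isometric embeddings $\XX\to C(B_{\XX^*})\to C(K)$. The space $C(K)$ has cardinality at most $\cc$, and
it is indecomposable by Lemma \ref{projections}.
\end{proof}

As in \cite{ks}, the space $C(K)$ has few$^*$ operators (see Section 2), and no additional set-theoretic
axioms are used.

Let us describe what we take from earlier work. The strategy is that of \cite{few},
which builds on Haydon's construction \cite{haydon} and was developed in
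\cite{plebanek, schlackow, ak, kss, ks}. An unwanted operator $T$ is witnessed by pairwise disjoint functions $f_n$ and
points $t_n$ at which they vanish. One arranges that, for some $B\subseteq\N$, the space contains a
substitute for $\sum_{n\in B}f_n$ but no function separating $\{t_n:n\in B\}$ from $\{t_n:n\notin B\}$.
Rosenthal's lemma and an almost disjoint family are used to show that $T$ would send the former
to a function of the latter kind. Our substitutes for the sums are the submorphisms of Avil\'es and
Koszmider \cite{ak}. From \cite{ks} come the ideas of working in a \v Cech--Stone remainder lying over $B_{\XX^*}$
and of finding $B$ from the absence of copies of $\beta\N$.

The proof becomes shorter for three reasons.

First, we record a nonseparation by two points $p,q$ of the ambient compact space at which
all our functions must agree. The requirement $f(p)=f(q)$ passes automatically to products
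and uniform limits. So we simply define the algebra by $\cc$ such equations, and never
have to examine the algebra generated by a new function. This removes the strengthening of Haydon's lemma
\cite[Subsection 4.5]{ks}, the theory of separation behind it, and most of the bookkeeping.

Second, the equations and the functionals $f\mapsto Tf(t_n)$ are both given by measures. Hence one statement,
Lemma \ref{sums}, serves both to preserve the equations and to evaluate $T$ on the sums.
We take the points $t_n$ from a fixed dense set, as in the older constructions, and so avoid almost $P$-spaces and the
auxiliary recursion of length $\omega_1$ in \cite[Subsection 4.6]{ks}. (It is remarked in \cite{ak} that the Boolean
version of the criterion proved there does not require almost $P$-spaces.)

Third, we multiply $B_{\XX^*}$ by $[0,1]^{\omega_1}$, where \cite{ks} uses $\R^2$. A finite set can then be avoided by
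fixing the value of a single coordinate, and the few lines of Lemma \ref{connected} replace the Cantor systems,
abundant families and plane geometry of \cite[Subsection 4.3 and Section 5]{ks}.
Connectedness plays no part in the recursion.

Section 2 lists the classical facts that we use. Section 3 treats two known results, of Talagrand and of Koszmider,
which \cite{ks} quotes without proof. We prove them in the form that we need, so that the argument is
self-contained. Sections 4 and 5 contain the construction, and replace Sections 3--6 of \cite{ks}.

\section{Notation and terminology}

Banach spaces are real, operators are linear and bounded, compact spaces are Hausdorff, and $\N=\{1,2,\dots\}$.
The ball $B_{\XX^*}$ carries the weak$^*$ topology. For a compact $K$, we write $C_1(K)$ for the set of continuous
functions from $K$ into $[0,1]$, and we identify $C(K)^*$ with the space of signed Radon measures on $K$.
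Functions $f,g$ are \emph{disjoint} if $fg=0$. Recall that every infinite subset of $\N$ carries an
\emph{almost disjoint} family of size $\cc$, that is, a family of infinite subsets with finite pairwise intersections.

\begin{definition}\label{multiplier}
An operator $T$ on $C(K)$ is a weak multiplier if $Tf_n(x_n)\to0$ whenever $f_n\in C_1(K)$ are pairwise
disjoint and $x_n\in K$ satisfy $f_n(x_n)=0$. The space $C(K)$ has few$^*$ operators if all operators
on it are weak multipliers.
\end{definition}

Taking positive and negative parts, we see that the condition then holds for all bounded pairwise disjoint sequences.
By \cite[2.1 and 2.2]{few} this definition is equivalent to the one in \cite{ks}, but we shall not need the equivalence.

Besides the basic theorems of topology and functional analysis, we use the following facts.

\begin{enumerate}[(F1)]
\item If $M$ is compact, every closed unital subalgebra of $C(M)$ equals $\{f\circ\rho:f\in C(K)\}$ for a
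continuous surjection $\rho$ of $M$ onto a compact space $K$ \cite[7.5.2]{semadeni}.
\item If $a_{mn}\geq0$, $\sup_m\sum_na_{mn}<\infty$ and $\delta>0$, then there is an infinite $N\subseteq\N$ with
$\sum_{n\in N\setminus\{m\}}a_{mn}<\delta$ for all $m\in N$ (Rosenthal \cite[Lemma 1.1]{rosenthal}).
\item If an operator from $C(K)$ into a Banach space sends bounded pairwise disjoint sequences to norm null
sequences, then it is weakly compact and completely continuous \cite[Corollary VI.2.17]{du}. In particular, it is not
bounded below on any infinite dimensional subspace.
\item A continuous map of a compact space onto the Stone space of a complete Boolean algebra has a continuous
right inverse (Gleason \cite{gleason}).
\item If $E_\alpha$ is a finite set for each $\alpha\in I$, then $I$ is a union of countably many sets $I'$
such that $\beta\notin E_\alpha$ for all distinct $\alpha,\beta\in I'$ (de Bruijn and Erd\H os \cite{be}).
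\end{enumerate}
The last three are needed only for the known results of Section 3.

\section{Copies of $\beta\N$ and weak multipliers}

\subsection{Separation of points of $\beta\N$}

The hypothesis on the quotients of $\XX$ enters only through the next lemma. It is a form of Talagrand's
theorem \cite{talagrand} on copies of $\beta\N$ in dual balls.

\begin{lemma}\label{two-points}
Suppose that $\XX$ is a Banach space with no quotient isomorphic to $\ell_\infty$, that $R:\XX\to C(\beta\N)$ is an operator
and that $\G\subseteq C(\beta\N)$ has cardinality less than $\cc$. Then there are distinct $v,w\in\beta\N$ such that
$f(v)=f(w)$ for all $f\in R[\XX]\cup\G$.
\end{lemma}

\begin{proof}
Let $Z$ be the Stone space of the complete Boolean algebra of regular open subsets of $\{0,1\}^\cc$.
For $d\in\{0,1\}^\cc$ and finite $E\subseteq\cc$, let $[d,E]\subseteq Z$ be the clopen set corresponding to the
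cylinder $\{d':d'|E=d|E\}$. Fix a countable dense set $D$ in the separable space $\{0,1\}^\cc$. Every nonempty open subset of $Z$ includes
some $[d,E]$ with $d\in D$. Choosing a point of $\bigcap_E[d,E]$ for each $d\in D$, we see that $Z$ is separable.
So $\beta\N$ maps continuously onto $Z$, and by (F4) we may assume that $Z\subseteq\beta\N$.

Let $d^J$ denote $d$ with its values switched on the set $J\subseteq\cc$. For $\alpha<\cc$, the map $d\mapsto d^{\{\alpha\}}$
induces a homeomorphism $\tau_\alpha$ of $Z$ different from the identity. A regular open set is the interior of the
closure of a countable union of cylinders. Hence every clopen subset of $Z$, and so every element of $C(Z)$,
is invariant under all but countably many $\tau_\alpha$. Therefore the set
$$I=\{\alpha<\cc: g\circ\tau_\alpha=g|Z\text{ for all }g\in\G\}$$
has cardinality $\cc$.

Suppose that the lemma fails. For each $\alpha\in I$, take $z\in Z$ with $\tau_\alpha(z)\neq z$. These two points
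are not separated by $\G$, so $Rx_\alpha(z)<Rx_\alpha(\tau_\alpha(z))$ for some $x_\alpha\in\XX$ of norm one.
By continuity there are rationals $r<s$, a point $d\in D$ and a finite $E_\alpha\subseteq\cc$ such that
\begin{equation}\label{flip}
Rx_\alpha<r\ \text{ on }[d,E_\alpha],\qquad Rx_\alpha>s\ \text{ on }[d^{\{\alpha\}},E_\alpha].
\end{equation}
Since $\cc$ has uncountable cofinality, (F5) allows us to shrink $I$, keeping $|I|=\cc$, so that $r,s,d$ do not depend on
$\alpha\in I$ and $\beta\notin E_\alpha$ for distinct $\alpha,\beta\in I$.

Let $x=\sum_{\alpha\in J}a_\alpha x_\alpha$ with $J\subseteq I$ finite. Put $J'=\{\alpha\in J:a_\alpha>0\}$ and
$E=\bigcup_{\alpha\in J}E_\alpha$, and pick $z\in[d^{J'},E]$ and $z'\in[d^{J\setminus J'},E]$.
By \eqref{flip}, the difference $Rx_\alpha(z)-Rx_\alpha(z')$ is greater than $s-r$ for $\alpha\in J'$ and less than $r-s$ for
$\alpha\in J\setminus J'$. Thus
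$$2\|R\|\,\|x\|\geq Rx(z)-Rx(z')\geq(s-r)\sum_{\alpha\in J}|a_\alpha|.$$
So $\XX$ contains a copy of $\ell_1(\cc)$. There is an operator from $\ell_1(\cc)$ onto $\ell_\infty$,
and it extends to $\XX$ because $\ell_\infty$ is injective. This contradicts the hypothesis.
\end{proof}

\subsection{Projections on spaces with few$^*$ operators}

\begin{lemma}[Koszmider {\cite[Theorem 2.5]{few}}]\label{projections}
Suppose that $K$ is an infinite compact space, that $C(K)$ has few$^*$ operators and that $K\setminus F$ is connected for every finite
$F\subseteq K$. Then $C(K)$ is indecomposable.
\end{lemma}

\begin{proof}
Let $P$ be a projection on $C(K)$. Put $\mu_x=P^*\delta_x$ and $g(x)=\mu_x(\{x\})$, and define an operator
$S:C(K)\to\ell_\infty(K)$ by
$$Sf(x)=Pf(x)-g(x)f(x)=\int_{K\setminus\{x\}}f\,d\mu_x.$$
Let $(f_n)$ be bounded and pairwise disjoint, and let $x_n\in K$. By regularity there are $k_n\in C_1(K)$ with
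$k_n(x_n)=0$ and $|Sf_n(x_n)-P(k_nf_n)(x_n)|<1/n$. As $P$ is a weak multiplier, $Sf_n(x_n)\to0$.
The points $x_n$ were arbitrary, so $\|Sf_n\|\to0$.

For $i=0,1$ let $W_i$ be the interior of $\{x:|g(x)-i|\leq1/3\}$. We claim that $F=K\setminus(W_0\cup W_1)$ is finite.
Otherwise there are points $x_n\in F$ with pairwise disjoint neighbourhoods, and so there are pairwise disjoint $h_n\in C_1(K)$
with $h_n=1$ on an open set $V_n\ni x_n$. Put $\lambda_n=Ph_n(x_n)$ and shrink $V_n$ so that
$|Ph_n-\lambda_n|<1/n$ on $V_n$. Then
\begin{equation}\label{oscillation}
\sup_{V_n}|g-\lambda_n|\leq\|Sh_n\|+1/n\longrightarrow0.
\end{equation}
Take $f_n\in C_1(K)$ of norm one vanishing outside $V_n$. By \eqref{oscillation} and $\|Sf_n\|\to0$ we have
$\|(P-\lambda_n)f_n\|\to0$. Since $(P+\lambda_n-1)(P-\lambda_n)=\lambda_n(1-\lambda_n)$ and $(\lambda_n)$ is bounded,
the distance from $\lambda_n$ to $\{0,1\}$ tends to $0$. Now \eqref{oscillation} gives $x_n\in W_0\cup W_1$ for large $n$,
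a contradiction.

By connectedness, $K\setminus F$ equals $W_0$ or $W_1$. Passing to the complementary projection replaces $g$ with $1-g$ and
$S$ with $-S$, so we may assume that it equals $W_0$. If $Pf=f$ and $f|F=0$, then $\|Sf\|=\|(1-g)f\|\geq\frac23\|f\|$.
Such functions form a subspace of finite codimension in the range of $P$, so this range is finite dimensional by (F3).
\end{proof}

\section{The ambient space}

In this section $\XX$ is any Banach space of density at most $\cc$. Put
$$L=B_{\XX^*}\times[0,1]^{\omega_1}.$$
We regard the elements of $\XX$ as functions on $L$ through the first factor, and we denote by $e_\gamma:L\to[0,1]$,
for $\gamma<\omega_1$, the coordinates of the second factor. Together these functions separate the points of $L$,
so $|C(L)|\leq\cc$ by the Stone--Weierstrass theorem.

Fix a free ultrafilter $u$ on $\N$. For a sequence $(z_k)$ in $L$ put
$$\langle z_k\rangle=\lim_{k\to u}(k,z_k)\in\beta(\N\times L).$$
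For $H\subseteq L$ let $M_H$ be the closure of the set of all $\langle z_k\rangle$ with every $z_k$ in $H$.
Our ambient space is $M=M_L$. It is known as the ultracopower of $L$ (see \cite{bankston}).
By the Tietze theorem, $|C(M)|\leq|C(L)|^\omega\leq\cc$.

The projection $\N\times L\to L$ extends continuously to $\beta(\N\times L)$. Let $\pi:M\to L$ be the restriction
of the extension. Then $\pi(\langle z_k\rangle)=\lim_{k\to u}z_k$. So $\pi$ is onto, and $\pi[M_H]=H$ for closed $H\subseteq L$.

\subsection{Dense subsets and connectedness}

\begin{lemma}\label{connected}$ $
\begin{enumerate}
\item There is a dense set $\Gamma\subseteq M$ with $|\Gamma|\leq\cc$ such that for each $t\in\Gamma$ we have
$e_\gamma(\pi(t))=0$ for all but countably many $\gamma<\omega_1$.
\item For every finite $F\subseteq L$ there is a dense connected subset of $M$ disjoint from $\pi^{-1}[F]$.
\end{enumerate}
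\end{lemma}

\begin{proof}
Let $V\subseteq M$ be nonempty and open. Choose $\langle z_k\rangle\in V$ and an open neighbourhood $W$ of this point in
$\beta(\N\times L)$ with $\overline W\cap M\subseteq V$. The set of $k$ with $(k,z_k)\in W$ belongs to $u$.
For each such $k$, the set $W$ includes a neighbourhood of $(k,z_k)$ which restricts only finitely many of the coordinates $e_\gamma$.
Let $\gamma_V<\omega_1$ exceed all the countably many indices involved. Then
\begin{itemize}
\item[($*$)] the point $\langle z_k\rangle$ stays in $V$ however we change the coordinates $e_\gamma(z_k)$ for $\gamma\geq\gamma_V$ and $k\in\N$.
\end{itemize}

(1) Change all these coordinates to $0$, and do this for each of the at most $\cc$ nonempty cozero sets $V\subseteq M$.
The resulting points form $\Gamma$.

(2) For $\gamma<\omega_1$ pick $r_\gamma\in[0,1]\setminus e_\gamma[F]$ and put $H_\gamma=\{z\in L:e_\gamma(z)=r_\gamma\}$.
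The set $\bigcup_\gamma M_{H_\gamma}$ is disjoint from $\pi^{-1}[F]$, and it is dense by ($*$).
The sets $H_\gamma$ have a common point, and hence so do the sets $M_{H_\gamma}$. It remains to check the standard fact that $M_H$ is
connected when $H$ is, since it applies to the convex sets $H_\gamma$.
If $M_H$ is disconnected, then some $f\in C(\beta(\N\times L))$ maps it onto $\{0,1\}$. By density there are $y_k,z_k\in H$ with
$f(\langle y_k\rangle)=0$ and $f(\langle z_k\rangle)=1$. For all $k$ in a set belonging to $u$ we have $f(k,y_k)<1/2<f(k,z_k)$,
and so $f(k,w_k)=1/2$ for some $w_k\in H$. Choosing the other $w_k\in H$ arbitrarily, we get $f(\langle w_k\rangle)=1/2$, a contradiction.
\end{proof}

\subsection{Sums of disjoint functions}

The map $\phi$ below is a submorphism in the sense of \cite{ak, ks}.

\begin{lemma}\label{sums}
For every pairwise disjoint sequence $(f_n)$ in $C_1(M)$ there is a map $\phi:\wp(\N)\to C_1(M)$ with the following property.
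Whenever $N\subseteq\N$ is infinite and $\Lambda\subseteq C(M)^*$ has cardinality less than $\cc$, there is an infinite
$N'\subseteq N$ such that
$$\int\phi(B)\,d\mu=\sum_{n\in B}\int f_n\,d\mu\qquad\text{for all }B\subseteq N'\text{ and }\mu\in\Lambda.$$
\end{lemma}

\begin{proof}
Extend $f_n$ to $\tilde f_n\in C_1(\beta(\N\times L))$ and put
$$h_n=\Big(\tilde f_n-\sum_{i\neq n}2^{n-i}\tilde f_i\Big)^+.$$
Then $h_n\in C_1(\beta(\N\times L))$ also extends $f_n$. These functions are pairwise disjoint, because $h_n(y)>0$ implies that
$2^{-n}\tilde f_n(y)>2^{-i}\tilde f_i(y)$ for all $i\neq n$. For $B\subseteq\N$, the function
$$(k,z)\longmapsto\sum_{n\in B,\ n\leq k}h_n(k,z)$$
maps $\N\times L$ continuously into $[0,1]$. Let $\phi(B)$ be the restriction to $M$ of its \v Cech--Stone extension.
Since $u$ is free, $\phi(\{n\})=f_n$. Also
\begin{equation}\label{additive}
\phi(B\cup C)=\phi(B)+\phi(C)\quad\text{and}\quad\phi(B)\phi(C)=0\qquad\text{if }B\cap C=\emptyset,
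\end{equation}
as the corresponding identities hold on $\N\times L$.

Let $Y=\{t\in M:f_n(t)=0\text{ for all }n\}$. Take an almost disjoint family $\{N_\xi:\xi<\cc\}$ on $N$ and put
$Y_\xi=\{t\in Y:\phi(N_\xi)(t)>0\}$. By \eqref{additive}, a finite change of $B$ does not affect $\phi(B)|Y$, and therefore
the Borel sets $Y_\xi$ are pairwise disjoint. Each $|\mu|$ is positive on at most countably many of them, so there is $\xi$
with $|\mu|(Y_\xi)=0$ for all $\mu\in\Lambda$. Put $N'=N_\xi$.

Let $B\subseteq N'$. We claim that $\phi(B)(t)=\sum_{n\in B}f_n(t)$ for $t\notin Y_\xi$. If $t\in Y\setminus Y_\xi$, then both sides vanish,
as $0\leq\phi(B)\leq\phi(N_\xi)$. If $f_m(t)>0$ for some $m$, then $\phi(B\setminus\{m\})(t)=0$ by \eqref{additive}, so both sides
equal $f_m(t)$ when $m\in B$ and $0$ when $m\notin B$. The dominated convergence theorem completes the proof.
\end{proof}

\section{The construction}

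\begin{proposition}\label{construction}
Suppose that $\XX$ is a Banach space of density at most $\cc$ with no quotient isomorphic to $\ell_\infty$.
Then there is a compact space $K$ such that
\begin{enumerate}[(i)]
\item $|C(K)|\leq\cc$ and $K$ maps continuously onto $B_{\XX^*}\times[0,1]^{\omega_1}$,
\item $K\setminus F$ is connected for every finite $F\subseteq K$,
\item $C(K)$ has few$^*$ operators.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$, $M$, $\pi$ and $\Gamma$ be as in Section 4. For each pairwise disjoint sequence in $C_1(M)$ fix, once and for all,
a map $\phi$ as in Lemma \ref{sums}. A \emph{task} is a triple $((f_n),(t_n),N)$, where $(f_n)$ is a pairwise disjoint
sequence in $C_1(M)$, $(t_n)$ is a sequence in $\Gamma$, the set $N\subseteq\N$ is infinite, and $f_n(t_m)=0$ for all $m,n\in N$.
As $\cc^\omega=\cc$, we can list all tasks in a sequence of length $\cc$.

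\medskip
\noindent{\bf Step 1. Choosing the pairs of points.}
By recursion on $\alpha<\cc$ we choose $p_\alpha,q_\alpha\in M$ and $g_\alpha\in C(M)$ so that
\begin{equation}\label{invariant}
\pi(p_\alpha)=\pi(q_\alpha)\quad\text{and}\quad g_\beta(p_\alpha)=g_\beta(q_\alpha)\qquad\text{for all }\alpha,\beta<\cc.
\end{equation}
Let $((f_n),(t_n),N)$ be the $\alpha$-th task, and let $\phi$ be the map fixed for $(f_n)$.
If $f_n(p_\beta)\neq f_n(q_\beta)$ for some $n\in\N$ and $\beta<\alpha$, we skip the task: we put $g_\alpha=0$ and let $p_\alpha=q_\alpha$ be any point.

Otherwise apply Lemma \ref{sums} to $N$ and the measures $\delta_{p_\beta}-\delta_{q_\beta}$ for $\beta<\alpha$ and $\delta_{t_m}$ for $m\in N$.
All of them annihilate $f_n$ for $n\in N$. So we get an infinite $N'\subseteq N$ such that every $B\subseteq N'$ satisfies
\begin{equation}\label{safe}
\phi(B)(p_\beta)=\phi(B)(q_\beta)\ \text{ for }\beta<\alpha,\qquad\phi(B)(t_m)=0\ \text{ for }m\in N.
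\end{equation}
Extend $m\mapsto t_m$ to a continuous map $\theta:\beta N'\to M$. Put $Rx=x\circ\pi\circ\theta$ for $x\in\XX$, and
$$\G=\{g_\beta\circ\theta:\beta<\alpha\}\cup\{e_\gamma\circ\pi\circ\theta:\gamma<\omega_1\}.$$
Since the points $t_m$ lie in $\Gamma$, we have $e_\gamma\circ\pi\circ\theta=0$ for all but countably many $\gamma$. Hence $|\G|<\cc$, and
Lemma \ref{two-points} gives distinct ultrafilters $v,w\in\beta N'$ which are not separated by $R[\XX]\cup\G$.
Choose $B_\alpha\in v\setminus w$ and put
$$p_\alpha=\theta(v),\qquad q_\alpha=\theta(w),\qquad g_\alpha=\phi(B_\alpha).$$
Then
\begin{equation}\label{closures}
p_\alpha\in\overline{\{t_m:m\in B_\alpha\}},\qquad q_\alpha\in\overline{\{t_m:m\in N\setminus B_\alpha\}}.
\end{equation}
By the choice of $v$ and $w$, we have $\pi(p_\alpha)=\pi(q_\alpha)$ and $g_\beta(p_\alpha)=g_\beta(q_\alpha)$ for $\beta<\alpha$.
By \eqref{safe} and \eqref{closures}, we have $g_\alpha(p_\beta)=g_\alpha(q_\beta)$ for $\beta<\alpha$ and $g_\alpha(p_\alpha)=g_\alpha(q_\alpha)=0$.
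So \eqref{invariant} is maintained.

\medskip
\noindent{\bf Step 2. The space $K$.}
Consider the closed unital algebra
$$\A=\{f\in C(M):f(p_\alpha)=f(q_\alpha)\text{ for all }\alpha<\cc\}.$$
Let $\rho:M\to K$ be given by (F1), and identify $C(K)$ with $\A$. By \eqref{invariant}, the algebra $\A$ contains every $g_\alpha$ and
every $f\circ\pi$ with $f\in C(L)$. The latter implies that $\pi=\psi\circ\rho$ for a continuous surjection $\psi:K\to L$.
Since $|\A|\leq|C(M)|\leq\cc$, we have (i).

If $F\subseteq K$ is finite, Lemma \ref{connected} (2) gives a dense connected subset of $M$ disjoint from $\pi^{-1}[\psi[F]]$.
Its image under $\rho$ is a dense connected subset of $K\setminus F$. This proves (ii).

\medskip
\noindent{\bf Step 3. The operators.}
Suppose that an operator $T:\A\to\A$ is not a weak multiplier. Then there are $\varepsilon>0$, pairwise disjoint
$f_n\in\A\cap C_1(M)$ and points $t_n\in M$ such that
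$$f_n(t_n)=0\quad\text{and}\quad|Tf_n(t_n)|>\varepsilon\qquad\text{for all }n\in\N.$$
After replacing $f_n$ with $(f_n-\eta_n)^+\in\A$ for a small $\eta_n>0$, both conditions hold at all points of a neighbourhood of $t_n$.
So we may assume that $t_n\in\Gamma$. Let $\phi$ be the map fixed for the resulting sequence $(f_n)$.

Put $a_{mn}=|Tf_n(t_m)|$ if $f_n(t_m)=0$, and $a_{mn}=\varepsilon$ otherwise. As the $f_n$ are pairwise disjoint,
$\sum_na_{mn}\leq\|T\|+\varepsilon$. By (F2) with $\delta=\varepsilon/3$ there is an infinite $N\subseteq\N$ such that $f_n(t_m)=0$ for all $m,n\in N$ and
\begin{equation}\label{diagonal}
\sum_{n\in N\setminus\{m\}}|Tf_n(t_m)|<\varepsilon/3\qquad\text{for all }m\in N.
\end{equation}
Extend each functional $f\mapsto Tf(t_m)$ from $\A$ to $C(M)$, and apply Lemma \ref{sums} to these countably many measures.
After shrinking $N$ we also have
\begin{equation}\label{evaluation}
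T(\phi(B))(t_m)=\sum_{n\in B}Tf_n(t_m)\qquad\text{whenever }m\in N,\ B\subseteq N\text{ and }\phi(B)\in\A.
\end{equation}

Now $((f_n),(t_n),N)$ is a task, say the $\alpha$-th one. It was not skipped, because all the $f_n$ belong to $\A$.
Thus $B_\alpha\subseteq N$ and $\phi(B_\alpha)=g_\alpha\in\A$. By \eqref{diagonal} and \eqref{evaluation},
$$|Tg_\alpha(t_m)|>2\varepsilon/3\ \text{ for }m\in B_\alpha,\qquad|Tg_\alpha(t_m)|<\varepsilon/3\ \text{ for }m\in N\setminus B_\alpha.$$
It follows from \eqref{closures} that $Tg_\alpha(p_\alpha)\neq Tg_\alpha(q_\alpha)$. This contradicts $Tg_\alpha\in\A$ and proves (iii).
\end{proof}

\end{document}
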